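\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{mainlem}{Main Lemma}
\newtheorem{lem}{Lemma}

\begin{document}

\title[The lacunary Carleson operator on $L\log L$]{The strong $L^1$ bound for the lacunary Carleson operator:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of V.~Lie's theorem that the lacunary Carleson operator maps $L\log L$ into $L^1$, and of its sharpness.

The proof uses no time-frequency analysis. It has two ingredients:
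\begin{enumerate}
\item a \emph{comparison inequality for the Hilbert transform}, obtained from the mean value property of one holomorphic function;
\item the classical formula for the \emph{entropy} of a positive function in terms of its Poisson extension.
\end{enumerate}
The first treats each frequency separately, and the second adds up the errors.
\end{abstract}

\maketitle

\section{\bf Introduction}

This paper concerns the behavior near $L^1$ of lacunary partial sums of Fourier series. Its purpose is to give an elementary proof of the following result of Lie \cite{LieII}.

\begin{mainthm}
Let $\{n_j\}_{j\in\N}\subset\N$ satisfy $\liminf_{j\to\infty}n_{j+1}/n_j>1$. On $\TT=\R/\Z$ set
\[
C_{lac}f(x):=\sup_{j\in\N}\left|\,\mathrm{p.v.}\!\int_{\TT}e^{2\pi i n_j(x-y)}\cot(\pi(x-y))\,f(y)\,dy\right|.
\]
Then, with a constant $C$ that depends only on the sequence,
\begin{equation}\label{main}
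\|C_{lac}f\|_1\le C\,\|f\|_{L\log L}.
\end{equation}
No larger Lorentz space can take the place of $L\log L$ in \eqref{main}.
\end{mainthm}

The heart of the proof is an inequality for the Hilbert transform $H$ in which no frequency appears. If $h,w$ are real trigonometric polynomials and $|h|<w$, then
\begin{equation}\label{key}
\int_{\TT}\big(|Hh|-|Hw|-w\big)_+\le\int_{\TT}\frac{h^2}{w}.
\end{equation}
Let $f>0$ have Poisson extension $u_t$, and let $n$ be one of the frequencies. We proceed as follows.
\begin{itemize}
\item Up to harmless terms, the contribution of $n$ is the Hilbert transform of a modulation of $t\partial_tu_t$, where $t=1/(2\pi n)$.
\item Since $|t\partial_tu_t|\le u_t$, inequality \eqref{key} bounds this transform by a multiple of $u_t+|Hu_t|$, plus an error. The modulation has disappeared from the main term, so its supremum over $n$ is controlled by a classical maximal function.
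\item The error has $L^1$ norm at most a constant times $t^2\int(\partial_tu_t)^2/u_t$. Over lacunary values of $t$, these numbers add up to at most a constant times the entropy of $f$.
\end{itemize}

\subsection{Historical background}

Kolmogorov \cite{Kol} proved that lacunary partial sums of an $L^2$ function converge almost everywhere, and Littlewood and Paley extended this to $L^p$, $p>1$; see \cite[Ch.~XV]{Zyg}. Following a conjecture of Konyagin \cite{Kon}, weak-type bounds near $L^1$ were obtained by Do and Lacey \cite{DL} in the Walsh case, and by Lie \cite{Lie12} and Di Plinio \cite{DP}. Lie \cite{LieI} then identified $L\log\log L\log\log\log\log L$ as the threshold for such bounds among Lorentz spaces.

For the full Carleson operator, Lie \cite{Lie13} proved a bound from $L(\log L)^2$ to $L^1$, and Di Plinio and Fragkos \cite{DF} showed that the weak $L^p$ norm is $O((p-1)^{-1})$ as $p\downarrow1$. A recent preprint \cite{OAI} announces a bound from $L\log L$ to $L^{1,\infty}$, by information-theoretic arguments quite different from the use of entropy made here. None of these statements contains \eqref{main}.

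The only earlier proof of \eqref{main} known to us is the original one \cite{LieII}. It decomposes the operator into tiles, adapts the decomposition to a given measurable set through a time-frequency regularization of that set, and estimates trees of different masses together. We need none of these constructions, nor the Carleson--Hunt theorem, nor Zygmund's inequality for lacunary series.

Several of our steps have older sources. Isolating one frequency block from a lacunary partial sum is the method of Kolmogorov and of Littlewood and Paley. Dominating such blocks by positive functions and then using weighted $L^2$ estimates is a feature of the endpoint multiplier theory of Tao and Wright \cite{TW}. Estimating $Hg$ through a holomorphic function of $g+iHg$ goes back to M.~Riesz; see \cite[Ch.~VII]{Zyg}. The entropy formula \eqref{green} is the limit as $p\downarrow 1$ of the identity used by P.~Stein \cite{PS}. Inequality \eqref{geom} refines the scalar case of an inequality of Lin and Sun \cite{LS} for accretive operators. We were led to \eqref{key} by an analogy with Hitczenko's inequality for martingale transforms \cite{Hit}. What appears to be new is \eqref{key} itself and its application to $C_{lac}$.

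\subsection{Main results}

Let $\NN:=\{n_j: j\in\N\}$. Lacunarity enters only through the finiteness of
\[
D:=\sup_{a>0}\#\big(\NN\cap[a,2a]\big)\ge1 .
\]
All constants implied by $\lesssim$ and $\gtrsim$ are absolute. The precise form of the Main Theorem is as follows.

\begin{thmA}[\textsf{Strong bound and sharpness}]\leavevmode
\begin{itemize}
\item[i)] For every $f\in L\log L$ we have $\|C_{lac}f\|_1\lesssim D\,\|f\|_{L\log L}$.
\item[ii)] For every $\eta\in(0,1]$ there is a set $F\subseteq\TT$ of measure $\eta$ with
$\|C_{lac}\chi_F\|_1\gtrsim\eta\log\frac4\eta$. Consequently, every Lorentz space that $C_{lac}$ maps boundedly into $L^1$ embeds in $L\log L$.
\end{itemize}
\end{thmA}

Write $\ee_n(x):=e^{2\pi inx}$ and $H_nf:=\ee_nH(\ee_{-n}f)$, so that $C_{lac}f=\sup_{n\in\NN}|H_nf|$. For a strictly positive trigonometric polynomial $f$ put
\[
u_t:=\sum_{k\in\Z}e^{-2\pi t|k|}\hat f(k)\,\ee_k,\qquad
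\M f:=\sup_{t\ge0}\big(u_t+|Hu_t|\big),
\]
and
\[
\Ent(f):=\int_{\TT}f\log f-\Big(\int_{\TT}f\Big)\log\Big(\int_{\TT}f\Big).
\]
We deduce part i) from the fact that, above a multiple of $\M f$, one can afford to replace the supremum over $n$ by a sum.

\begin{thmB}[\textsf{Summable errors}]
There is an absolute constant $A$ such that every strictly positive trigonometric polynomial $f$ satisfies
\[
\sum_{n\in\NN}\int_{\TT}\big(|H_nf|-A\,\M f\big)_+\le 8D\,\Ent(f).
\]
\end{thmB}

\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{sec:dec} lists the classical facts that we use and decomposes $H_n$.
\item Section \ref{sec:red} derives Theorem A i) from Theorem B and proves part ii).
\item Section \ref{sec:lem} proves \eqref{key}.
\item Section \ref{sec:B} proves Theorem B.
\item Section \ref{sec:rem} contains some concluding remarks.
\end{itemize}

\section{Preliminaries. Operator decomposition}\label{sec:dec}

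\subsection{Notation and classical facts}

Logarithms are natural, and $a_+:=\max(a,0)$. We give $L\log L$ the norm
\[
\|f\|_{L\log L}:=\inf\Big\{\lambda>0:\int_{\TT}\frac{|f|}{\lambda}\log\Big(e+\frac{|f|}{\lambda}\Big)\le1\Big\}.
\]
For $\varphi$ concave and nondecreasing on $[0,1]$ with $\varphi(0)=0$, the Lorentz space $\Lambda_\varphi$ has the norm $\int_0^\infty\varphi(|\{|f|>\lambda\}|)\,d\lambda$. The choice $\varphi(s)=s\log\frac4s$ gives $L\log L$ with an equivalent norm \cite[Ch.~4, \S6]{BS}.

The operator $H$ is principal value convolution with $\cot(\pi y)$. Its multiplier is $-i\sgn(k)$, so that of $H_n$ is $-i\sgn(k-n)$. To a real trigonometric polynomial $g$ we attach the polynomial
\[
Z_g(z):=\hat g(0)+2\sum_{k\ge1}\hat g(k)z^k .
\]
It satisfies $Z_g(e^{2\pi ix})=g(x)+iHg(x)$ and $Z_g(0)=\int_{\TT}g$.

We quote three textbook inequalities, all found in \cite[Chs.~IV and VII]{Zyg}:
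\begin{itemize}
\item (Kolmogorov) $\|Hg\|_{1,\infty}\lesssim\|g\|_1$;
\item (Zygmund) $\|Hg\|_1\lesssim1+\int_{\TT}|g|\log(e+|g|)$;
\item (Hardy--Littlewood) for every polynomial $Z$,
\[
\int_{\TT}\sup_{0\le r\le1}|Z(re^{2\pi ix})|\,dx\lesssim\int_{\TT}|Z(e^{2\pi ix})|\,dx .
\]
\end{itemize}

\subsection{Isolating the block at frequency $n$}

Let $f$ be a strictly positive trigonometric polynomial, viewed as a periodic function on $\R$. For $t>0$ we have $u_t=p_t*f>0$, where the convolution is on $\R$ and
\[
p_t(y)=\frac{t}{\pi(t^2+y^2)},\qquad t\,\partial_tp_t(y)=\frac{y^2-t^2}{y^2+t^2}\,p_t(y).
\]
In particular $|t\partial_tu_t|\le u_t$. For $n\ge1$ define
\[
t_n:=\frac1{2\pi n},\qquad d_n:=-e\,t\,\partial_tu_t\big|_{t=t_n}.
\]
Then $d_n$ is a real trigonometric polynomial, and
\begin{equation}\label{dn}
|d_n|<3u_{t_n},\qquad \widehat{d_n}(k)=\frac{|k|}{n}\,e^{1-|k|/n}\hat f(k).
\end{equation}
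The factor $e$ makes the multiplier of $f\mapsto f-d_n$ vanish at $k=n$, where the multiplier of $H_n$ jumps.

\begin{lem}\label{lem:dec}
There is an absolute constant $A_0$ such that, for all $n\ge1$,
\[
|H_nf|\le|H_nd_n|+A_0\,\M f .
\]
\end{lem}

\begin{proof}
Write
\[
H_nf=H_nd_n+Hf-Hu_{t_n}+R_n,\qquad R_n:=H_n(f-d_n)-H(f-u_{t_n}).
\]
Both $|Hf|$ and $|Hu_{t_n}|$ are at most $\M f$, so it suffices to show that $|R_n|\lesssim u_{t_n}$. By \eqref{dn} we have $\widehat{R_n}(k)=-i\mu(k/n)\hat f(k)$, where
\[
\mu(s):=\sgn(s-1)\big(1-|s|e^{1-|s|}\big)-\sgn(s)\big(1-e^{-|s|}\big).
\]
The function $\mu$ is continuous, because each sign is multiplied by a factor that vanishes at its jump. It is smooth on each of $(-\infty,0]$, $[0,1]$ and $[1,\infty)$, and outside $[0,1]$ it equals $\sgn(s)(1-e|s|)e^{-|s|}$. Hence $\mu\in L^1(\R)$, and the distribution $\mu''$ is a finite measure. The inverse Fourier transform $K$ of $\mu$ therefore satisfies
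\[
|K(y)|\lesssim\frac{2}{1+4\pi^2y^2}=p_{t_1}(y).
\]
The function $nK(n\,\cdot)$ has Fourier transform $\mu(\cdot/n)$, and $np_{t_1}(ny)=p_{t_n}(y)$. Since $f>0$, we conclude that
\[
|R_n(x)|=\Big|\int_{\R}nK(ny)f(x-y)\,dy\Big|\lesssim (p_{t_n}*f)(x)=u_{t_n}(x).\qedhere
\]
\end{proof}

\section{Reduction to Theorem B. Proof of the sharpness}\label{sec:red}

\subsection{Theorem B $\Rightarrow$ Theorem A, part i)}

First let $f$ be a strictly positive trigonometric polynomial with $\|f\|_{L\log L}\le1$. Then $\int f\le\int f\log(e+f)\le1$, and so $\Ent(f)\le1+1/e$. We have
\[
u_t(x)+iHu_t(x)=Z_f(e^{-2\pi t}e^{2\pi ix}),
\]
so the inequalities of Hardy--Littlewood and Zygmund give
\[
\|\M f\|_1\lesssim\|f\|_1+\|Hf\|_1\lesssim1.
\]
Now integrate the pointwise bound
\[
C_{lac}f\le A\,\M f+\sum_{n\in\NN}\big(|H_nf|-A\,\M f\big)_+
\]
and apply Theorem B. This gives $\|C_{lac}f\|_1\lesssim D$.

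Next let $f\ge0$ be any function with $\|f\|_{L\log L}=1$. Its Fej\'er means $f_m$ are strictly positive trigonometric polynomials. They converge to $f$ in $L^1$, and $\|f_m\|_{L\log L}\le1$ by Jensen's inequality. By Kolmogorov's inequality, $H_nf_m\to H_nf$ in measure for each $n$. Along a diagonal subsequence the convergence holds almost everywhere for all $n$, and then $C_{lac}f\le\liminf_m C_{lac}f_m$ almost everywhere. Fatou's lemma gives $\|C_{lac}f\|_1\lesssim D$.

The general case follows by homogeneity, on writing $f=g_1-g_2+i(g_3-g_4)$ with $0\le g_l\le|f|$. \qed

\subsection{Proof of Theorem A, part ii)}

Let $g$ be the indicator function of the arc $(-\eta,0]$. Fix a positive $n\in\NN$ and define $F$ by $\chi_F(x)=g(nx)$. Then $|F|=\eta$, and a comparison of Fourier coefficients gives $H_n\chi_F(x)=(H_1g)(nx)$. Thus $\|C_{lac}\chi_F\|_1\ge\|H_1g\|_1$.

Note first that $\|H_1g\|_1\ge|\widehat{H_1g}(0)|=\eta$. Since $|(e^{2\pi iy}-1)\cot(\pi y)|\le2$, it follows that
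\[
\|Hg\|_1\le\|H_1g\|_1+2\eta\le3\|H_1g\|_1 .
\]
Next, $\cot(\pi y)\ge\frac1{4y}$ for $0<y\le\frac14$, so $Hg(x)\ge\frac{\eta}{8x}$ whenever $\eta<x<\frac18$. Hence $\|Hg\|_1\ge\frac\eta8\log\frac1{8\eta}$, a bound that is trivial for $\eta\ge\frac18$. Altogether,
\[
\eta\log\frac4\eta=\eta\log\frac1{8\eta}+\eta\log32\le28\,\|H_1g\|_1\le28\,\|C_{lac}\chi_F\|_1 .
\]

If $C_{lac}$ is bounded from $\Lambda_\varphi$ to $L^1$, then testing on these sets shows that $\varphi(\eta)\ge c\,\eta\log\frac4\eta$ for some $c>0$ and all $\eta\in(0,1]$. Therefore $\Lambda_\varphi$ embeds in $L\log L$. \qed

\section{The Main Lemma}\label{sec:lem}

\begin{mainlem}
If $h$ and $w$ are real trigonometric polynomials with $|h|<w$ on $\TT$, then
\[
\int_{\TT}\big(|Hh|-|Hw|-w\big)_+\le\int_{\TT}\frac{h^2}{w}.
\]
\end{mainlem}

\begin{proof}
The polynomials $Z_1:=Z_{w+h}$ and $Z_2:=Z_{w-h}$ have positive real parts on the unit circle, hence on the closed unit disc. Their product therefore omits $(-\infty,0]$ there, and the principal square root
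\[
G:=\sqrt{Z_1Z_2}
\]
is holomorphic near the closed disc and has positive real part. Put $\rho(x):=\re G(e^{2\pi ix})$. By the mean value property,
\begin{equation}\label{mean}
\int_{\TT}\rho=G(0)=\sqrt{\Big(\int_{\TT}w\Big)^2-\Big(\int_{\TT}h\Big)^2}\le\int_{\TT}w .
\end{equation}

On the circle write $Z_l=a_l+ib_l$ with $a_l,b_l$ real. Then
\[
a_1a_2=w^2-h^2,\qquad b_1b_2=(Hw)^2-(Hh)^2 .
\]
By Cauchy--Schwarz, $|Z_1||Z_2|\ge a_1a_2+|b_1b_2|$. Hence
\begin{equation}\label{geom}
\rho^2=\frac{|Z_1Z_2|+\re(Z_1Z_2)}{2}\ge a_1a_2+(-b_1b_2)_+ .
\end{equation}
Set $\sigma:=\sqrt{w^2-h^2}$, so that $0<\sigma\le w$. From \eqref{geom} we read off both $\rho\ge\sigma$ and $|Hh|\le\rho+|Hw|$. Together they give
\[
\big(|Hh|-|Hw|-w\big)_+\le(\rho-w)_+\le\rho-\sigma .
\]
Finally, by \eqref{mean},
\[
\int_{\TT}(\rho-\sigma)\le\int_{\TT}(w-\sigma)=\int_{\TT}\frac{h^2}{w+\sigma}\le\int_{\TT}\frac{h^2}{w}.\qedhere
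\]
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

Fix a strictly positive trigonometric polynomial $f$. Let $A:=A_0+6$, and for $t>0$ set
\[
J(t):=\int_{\TT}\frac{(\partial_tu_t)^2}{u_t}.
\]
If $0\in\NN$, that frequency contributes nothing to the sum in Theorem B, because $|Hf|\le\M f$. The theorem is therefore the combination of the next two lemmas.

\subsection{Treatment of a single frequency}

\begin{lem}\label{lem:one}
For every $n\ge1$,
\[
\int_{\TT}\big(|H_nf|-A\,\M f\big)_+\le3\,t_n^2J(t_n).
\]
\end{lem}

\begin{proof}
Write $\ee_{-n}d_n=h_1+ih_2$ with $h_1,h_2$ real, and let $w:=3u_{t_n}$. Then $h_1^2+h_2^2=d_n^2$, so $|h_l|<w$ by \eqref{dn}. Moreover,
\[
|H_nd_n|\le|Hh_1|+|Hh_2|,\qquad w+|Hw|\le3\,\M f .
\]
Lemma \ref{lem:dec} now gives
\[
\big(|H_nf|-A\,\M f\big)_+\le\sum_{l=1}^2\big(|Hh_l|-|Hw|-w\big)_+ .
\]
By the Main Lemma, the integral of the right side is at most
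\[
\int_{\TT}\frac{d_n^2}{w}=\frac{e^2}{3}\,t_n^2J(t_n)\le3\,t_n^2J(t_n).\qedhere
\]
\end{proof}

\subsection{Summation over the frequencies}

\begin{lem}\label{lem:sum}
We have
\[
\sum_{n\in\NN,\ n\ge1}3\,t_n^2J(t_n)\le8D\,\Ent(f).
\]
\end{lem}

\begin{proof}
Let $E(t):=\int_{\TT}u_t\log u_t$. The function $u(x,t)=u_t(x)$ is positive and harmonic, so $\Delta(u\log u)=|\nabla u|^2/u$. The second derivative in $x$ integrates to zero over $\TT$, and thus
\[
E''(t)=\int_{\TT}\frac{|\nabla u|^2}{u}\,dx\ge J(t).
\]
As $t\to\infty$, we have $u_t\to\int f$ and $\partial_tu_t\to0$, uniformly and exponentially fast. Integration by parts therefore gives
\begin{equation}\label{green}
\int_0^\infty tJ(t)\,dt\le\int_0^\infty tE''(t)\,dt=E(0)-E(\infty)=\Ent(f).
\end{equation}

The function $J$ is nonincreasing. Indeed, for $s>0$, Cauchy--Schwarz gives
\[
(\partial_tu_{t+s})^2=(p_s*\partial_tu_t)^2\le\Big(p_s*\frac{(\partial_tu_t)^2}{u_t}\Big)\,(p_s*u_t).
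\]
Dividing by $p_s*u_t=u_{t+s}$ and integrating over $\TT$, we get $J(t+s)\le J(t)$. Consequently,
\[
3\,t_n^2J(t_n)\le8\int_{t_n/2}^{t_n}tJ(t)\,dt .
\]
A given $t>0$ lies in $[t_n/2,t_n]$ exactly when $\frac1{4\pi t}\le n\le\frac1{2\pi t}$, which holds for at most $D$ elements $n\in\NN$. Summing over $n$ and using \eqref{green} proves the lemma.
\end{proof}

This completes the proof of Theorem B, and with it those of Theorem A and of the Main Theorem.

\section{Final remarks}\label{sec:rem}

1) In \cite{LieII} the Main Theorem is derived from a restricted estimate for the adjoint operator. Here that estimate is a consequence. Let $N:\TT\to\NN$ be measurable and let $Tf(x):=H_{N(x)}f(x)$. For $g\in L^\infty(\TT)$ and measurable $F\subseteq\TT$, Theorem A gives
\[
\|\chi_F\,T^*g\|_1=\sup_{|f|\le\chi_F}\Big|\int_{\TT}Tf\;\bar g\Big|\lesssim D\,|F|\log\frac4{|F|}\,\|g\|_\infty .
\]

2) For $n\ge1$ the partial sums $S_nf=\sum_{|k|\le n}\hat f(k)\ee_k$ satisfy
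\[
S_nf=\tfrac i2\big(H_{-n}f-H_nf\big)+\tfrac12\big(\hat f(n)\ee_n+\hat f(-n)\ee_{-n}\big).
\]
Since $|H_{-n}f|=|H_n\bar f|$, we also obtain $\|\sup_j|S_{n_j}f|\,\|_1\lesssim D\,\|f\|_{L\log L}$.

3) Lemma \ref{lem:one} holds for every $n\ge1$, but Lemma \ref{lem:sum} pays separately for each frequency in a dyadic block. The argument therefore does not decide the conjecture of \cite{LieII} that the full Carleson operator maps $L\log L$ into $L^1$.

\end{document}
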